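\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CB{\mathcal{B}}
\def\CD{\mathcal{D}}
\def\CG{\mathcal{G}}
\def\CK{\mathcal{K}}
\def\CN{\mathcal{N}}
\def\CO{\mathcal{O}}
\def\CU{\mathcal{U}}
\def\one{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\eqt}{\operatorname{ess-qt}}

\title{Resonance instability beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a semiclassical Schr\"odinger operator outside a disc which has no resonance within $h^{9/10}$ of a given energy, but acquires there resonances of width $o(h)$ when a fixed real smooth compactly supported potential is added with coupling constant $h^N$, $N$ arbitrary, or even $\exp(-h^{-1/60})$. Related examples without obstacle are given in the plane and on the line.
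\end{abstract}

\maketitle

\section{Introduction}

This note deals with the resonances of
\begin{equation}
P=-h^2\Delta+V(x),\qquad V\in C_0^\infty(\R^n;\R),
\end{equation}
acting on $L^2(\Omega)$. Here $\Omega$ is either $\R^n$ or the exterior of a smooth compact obstacle, with Dirichlet boundary condition. The resonances are the poles of the continuation of the cut-off resolvent through the positive real axis, see \cite{DZ}. We ask how much those nearest to the real axis can change when $P$ is replaced by $P+\kappa W$, where $W\in C_0^\infty(\R^n;\R)$ is independent of $h$ and $\kappa$ is real and very small.

For fixed $h$, resonances obey a regular perturbation theory (Agmon \cite{Ag}). Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ} discovered that this stability is far from uniform in $h$. In the above framework and with $n=2$, they construct $P$ and $W$ such that, for $\delta>0$ small enough, $P$ has no resonance in $E_0+[-Ch,Ch]+i[-(D_0+\alpha)h,0]$, whereas $P+h^{1+\delta}W$ has resonances with $\im z\sim-(D_0+\delta)h$ in each window $\re z\in E_0+[Ah,Bh]$. The widths are thus of order $h$ both before and after the perturbation. The resolvent of their operator is polynomially bounded, so that its resonance free region survives perturbations of size $h^N$ for $N$ large. They also leave open the question of an instability in dimension one.

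We show that no power of $h$ guarantees stability, and that the order of magnitude of the widths can change. The reference energy is $E_0=1$.

\begin{theorem}[Instability beyond all orders]\label{t1}
Let $\Omega$ be the exterior of the unit disc of $\R^2$ and $I_h=[1-h^{9/10},1+h^{9/10}]$. There exist non-negative $V,W\in C_0^\infty(\R^2)$, independent of $h$, such that the following holds for all $h>0$ small enough.

$i)$ The operator $P$ has no resonance in
\begin{equation}\label{box}
I_h+i[-h^{9/10},0].
\end{equation}

$ii)$ For all real $\kappa$ with $\exp(-h^{-1/60})\le|\kappa|\le1$ and all $E\in I_h$, the operator $P+\kappa W$ has a resonance $z$ with
\begin{equation}
|z-E|<h^{1+1/60}.
\end{equation}
\end{theorem}

The obstacle can be removed if the interval is shortened on one side.

\begin{theorem}[Examples without obstacle]\label{t2}
The same statement holds with $\Omega=\R^n$ and $V,W\in C_0^\infty(\R^n)$ in the two following situations.

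$a)$ $n=2$ and $I_h=[1-h^{9/10},1+C_0h]$, where $C_0>0$ is any given constant.

$b)$ $n=1$ and $I_h=[1-h^{9/10},1-h|\ln h|^{-1}]$.
\end{theorem}

In Theorem \ref{t1}, one can take $\kappa=h^{1+\delta}$ for every $\delta>0$, with the same $V$ and $W$. For any $A<B$, the perturbed operator has at least $ch^{-1/60}$ resonances with $\re z\in1+[Ah,Bh]$ and $|\im z|<h^{1+1/60}$. Following \cite{BFRZ}, define the essential quantum trapping in this window by taking the $k$-th largest value of $h/|\im z|$ over the resonances, then the upper limit as $h\to0$, and finally the limit as $k\to+\infty$. In \cite{BFRZ}, this quantity increases by a finite amount for small $\delta$. Here
\begin{equation}\label{jump}
\eqt(P)=0\qquad\text{and}\qquad\eqt(P+h^{1+\delta}W)=+\infty\quad\text{for all }\delta>0 .
\end{equation}
By Theorem \ref{t2} $b)$, the jump \eqref{jump} also occurs in dimension one, for all $A<B<0$. This answers the question of \cite{BFRZ} for such windows.

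The results have some limitations. In Theorem \ref{t2} $a)$, the potential depends on $C_0$. In dimension one, we do not treat windows which contain the reference energy. Unlike \cite{BFRZ}, we bound the widths of the new resonances without computing their asymptotics. The exponents have not been optimized, but some lower bound on $|\kappa|$ of the form $\exp(-h^{-c})$ is necessary: the proof shows that $i)$ remains true for $P+\kappa W$ when $|\kappa|\le\exp(-h^{-3})$.

The example of \cite{BFRZ} rests on a cancellation between homoclinic trajectories. Our mechanism is different, and can be described informally as follows. In one direction, $V$ has a degenerate maximum $1-y^6$. In the transverse direction, the particle is squeezed between the obstacle and a slope of $V$, which costs an energy of order $h^{2/3}$. A particle with energy in $I_h$ is therefore turned back before it reaches the top, and $P$ has no resonance in \eqref{box}. But turning back takes a time of order $h^{-2/9}$. After such a delay, an extremely weak reflection on $W$ is enough to produce a long-lived state.

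That a weak reflector combined with a long travel time can move resonances is familiar from the physics of quasinormal modes, where the reflector is sent far away (see Cheung et al.\ \cite{Ch}). Here all the supports are fixed. Rouleux \cite{Ro1} has used rapid oscillations of a potential to create resonances near a non-trapping energy in dimension one. Sj\"ostrand \cite{Sj2} has shown that real random perturbations of size $h^N$ lead to a Weyl law for the resonances in rectangles of height $ch^{2/3}$. His perturbations depend on $h$ and have finite smoothness, and his result does not locate resonances at distance $\CO(h)$ from the real axis. We borrow from this line of work the idea of choosing $W$ at random.

The proofs use several other known tools. Complex scaling up to a convex boundary, with its gain of $h^{2/3}$, is due to Sj\"ostrand and Zworski and to Harg\'e and Lebeau, see \cite{HL,SZ2}. The role of Gevrey regularity for resonance free regions appears in Rouleux \cite{Ro2}, and holomorphic approximations of smooth potentials are used by Martinez, Ramond and Sj\"ostrand \cite{MRS}. The determinant bounds follow Sj\"ostrand \cite{Sj1}, and our use of the maximum principle is inspired by Tang and Zworski \cite{TZ}.

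Section \ref{s2} describes $V$ and $W$. Point $i)$ of both theorems is proved in Section \ref{s3}, and point $ii)$ in Section \ref{s4}.

\section{Construction of the operators}\label{s2}

The three examples are treated together, in coordinates $(s,y)$ for which $\Delta=g(s)(\partial_s^2+\partial_y^2)$.

\underline{Case (I):} Theorem \ref{t1}. We write $x=e^s(\cos y,\sin y)$, with $y\in[-\pi,\pi]$ modulo $2\pi$, so that $\Omega=\{s>0\}$. We set $g=e^{-2s}$, $v_0(s)=s$ and $d_s=h^{2/3}$.

\underline{Case (II):} Theorem \ref{t2} $a)$. Here $x=(s,y)$, $g=1$, $v_0(s)=\omega^2s^2$ and $d_s=h^{1/2}$. The constant $\omega\ge C_0+2$ depends only on $C_0$ and is fixed in the proof of Lemma \ref{inj}.

\underline{Case (III):} Theorem \ref{t2} $b)$. Here $x=y$ and the variable $s$ is absent. All the formulas below are to be read with $s=\xi_s=v_0=e_h=0$ and $g=v=d_s=\varphi=1$.

Let $e_h$ be the lowest eigenvalue of $-h^2\partial_s^2+v_0(s)$, on the half-line with Dirichlet condition in Case (I) and on the line in Case (II). Thus $e_h=e_1h^{2/3}$ with $e_1=2.33\ldots$ in Case (I), and $e_h=\omega h$ in Case (II). We denote by $\varphi$ the positive normalized ground state for $h=1$, and by $x_0$ the point $s=y=0$.

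We take
\begin{equation}
V(x)=v(s)w(y),
\end{equation}
where $v,w\ge0$ are Gevrey functions of order $1.01$ supported in $[-\frac1{10},\frac1{10}]$. The function $w$ is even, $w=1-y^6$ near $0$, and $w'<0$ on $]0,\frac1{10}[$. The function $v$ equals $1+v_0$ near $0$ and is even in Case (II). For some $s_1>0$, it satisfies $v>1$ on $]0,s_1[$, $v(s_1)=1$ and $v'<0$ on $[s_1,\frac1{10}[$. Since $1/1.01>0.99$, the Fourier transform of $V$ on $\R^n$ satisfies
\begin{equation}\label{gev}
|\widehat V(\xi)|\le C\exp(-|\xi|^{0.99}).
\end{equation}

To define $W$, fix $0\le\psi\in C_0^\infty(\{|x|<1\})$ with $\int\psi=1$. Let $\Gamma_j$ be the set of $m\in\Z^n$ such that the point $2^{-j}m$ satisfies $|x-x_0|\le1/4$ and $|y|\ge2^{-j/2}$. We set
\begin{equation}\label{W}
W(x)=\sum_{j\ge j_0}\beta_j\sum_{m\in\Gamma_j}\eta_{j,m}\,\psi(2^jx-m),\qquad\beta_j=\exp(-2^{j/60}),
\end{equation}
where the $\eta_{j,m}$ are independent and uniformly distributed in $[0,1]$. Almost every $\eta$ will be suitable. For all $\eta$, the function $W$ is smooth, non-negative and supported in $\CB=\{|x|<3\}$, and $\|W\|_\infty$ is as small as we wish for $j_0$ large. The terms of index $j$ vanish for $|y|\le2^{-j/2-1}$. Hence, uniformly in $\eta$,
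\begin{equation}\label{flat}
W=\CO(h^\infty)\quad\text{on }\{|y|\le h^{1/10}\}.
\end{equation}

We end this section with two geometric facts. Let $p=\xi^2+V=g(\xi_s^2+\xi_y^2)+V$, with Hamiltonian vector field $H_p$. Let $\CK$ be the set of $x\in\overline\Omega$ with $|x|\le5$ and, in Case (I), $|y|\le\pi/3$. The first lemma gives an escape function over $\CK$.

\begin{lemma}\label{esc}
For $M\ge1$ large enough, $k=H_p(s\xi_s+My\xi_y)$ has the following property. If $x_1\in\CK\setminus\{x_0\}$ and $V(x_1)\le1$, there exist $m_0\in\R$ and $c>0$ such that $k+m_0(p-1)\ge c\<\xi\>^2$ for $x$ near $x_1$ and all $\xi$.
\end{lemma}

\begin{proof}
We have $k=k_1+Mk_2$ with
\[
k_1=2g\xi_s^2-sg'(\xi_s^2+\xi_y^2)-sv'w,\qquad k_2=2g\xi_y^2-yw'v\ge0,
\]
and $-sg'\ge0$ on $\overline\Omega$. We first show that $k>0$ on $p^{-1}(1)$ above $\CK\setminus\{x_0\}$. Near $x_0$, the inequality $V\le1$ gives $v_0\le2y^6$. Then $y\ne0$ and $k\ge-2v_0+6y^6\ge2y^6>0$. Away from $x_0$, it is enough by compactness to check that $k_1>0$ where $k_2=0$. At such a point, $\xi_y=0$ and either $V=0$ or $y=0$. If $V=0$, then $\nabla V=0$ and $g\xi_s^2=1$, so that $k_1\ge2$. If $y=0$ and $V>0$, then $s_1\le|s|<\frac1{10}$ and $k_1\ge-sv'>0$.

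Now $k(x_1,\xi)$ is the sum of a quadratic form in $\xi$, with lowest eigenvalue $b_0$, and of a constant $b_1$. We have just proved that $b_0(1-V(x_1))+b_1>0$. Since
\[
k+m_0(p-1)\ge(b_0+m_0)\xi^2+b_1-m_0(1-V(x_1))
\]
at $x_1$, any $m_0$ slightly larger than $-b_0$ is suitable.
\end{proof}

Let $F_0$ be a smooth radial convex function with $F_0=0$ for $|x|\le4$ and $\nabla F_0(x)=x$ for $|x|\ge5$. The second lemma takes care of the complement of $\CK$.

\begin{lemma}\label{cvx}
There exists $F\in C^\infty(\overline\Omega;\R)$, equal to $F_0$ outside a compact set and to $0$ near $\supp V$, such that $\nabla F=0$ on $\partial\Omega$, $F''\ge0$ on $\overline\Omega$ and $F''>0$ on $\Omega\setminus\CK$. Moreover, near each point of $\partial\Omega\setminus\CK$,
\begin{equation}\label{hess}
F''(x)\xi\cdot\xi\ge c(\xi_s^2+s\xi^2).
\end{equation}
\end{lemma}

\begin{proof}
In Cases (II) and (III), we take $F=F_0$. In Case (I), let $f$ be a smooth function on the circle, zero for $|\alpha|\le\pi/4$ and positive elsewhere. With $n_\alpha=(\cos\alpha,\sin\alpha)$, set
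\[
F_1(x)=\int_{-\pi}^{\pi}f(\alpha)(x\cdot n_\alpha-1)_+^{3/2}\,d\alpha .
\]
This function is convex. It vanishes near $\supp V$ because $e^{1/10}\cos(\frac\pi4-\frac1{10})<1$. Let $r=|x|>1$ and $d=(r-1)/(2r)$. The substitution $\alpha=y+\beta$, $\beta=2\arcsin(t\sqrt d)$, gives $x\cdot n_\alpha-1=(r-1)(1-t^2)$ and
\begin{align*}
F_1(x)&=(r-1)^2\sqrt{2/r}\int_{-1}^1f(y+\beta)\frac{(1-t^2)^{3/2}}{(1-t^2d)^{1/2}}\,dt,\\
F_1''(x)\xi\cdot\xi&=\frac{3\sqrt{2/r}}{4r^2}\int_{-1}^1f(y+\beta)\frac{(\xi_s\cos\beta+\xi_y\sin\beta)^2}{(1-t^2)^{1/2}(1-t^2d)^{1/2}}\,dt .
\end{align*}
The first integral is a smooth even function of $\sqrt d$, hence a smooth function of $d\ge0$. Thus $F_1\in C^\infty(\overline\Omega)$ and $\nabla F_1=0$ on $\partial\Omega$. The second formula shows that $F_1''>0$ for $r>1$ and $|y|>\pi/3$. Near $\partial\Omega\setminus\CK$, we bound $f$ from below by a positive constant. The term in $\xi_s\xi_y$ is then odd in $t$, and \eqref{hess} follows for $F_1$. It remains to take $F=F_0+\epsilon\chi F_1$, with $\chi\in C_0^\infty$ equal to $1$ for $|x|\le6$ and $\epsilon>0$ small.
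\end{proof}

\section{Proof of the absence of resonances}\label{s3}

The operators of this section have domain $\CD=H^2(\Omega)\cap H_0^1(\Omega)$. They are of the form $Q=-h^2(A(x)\nabla)^2+q_0(x)$, with a complex matrix $A$, and we call $(A\xi)^2+q_0$ their symbol. If $m$ is a smooth bounded complex function and $u\in\CD$, an integration by parts gives
\begin{equation}\label{ibp}
\begin{aligned}
\re\<mQu,u\>={}&\int\Big(\re(m\,{}^t\!AA)\,h\nabla u\cdot\overline{h\nabla u}+\re(mq_0)|u|^2\Big)dx\\
&+\CO(h)\int\big(|\nabla m|+|\nabla A|\big)|h\nabla u||u|\,dx .
\end{aligned}
\end{equation}
This turns lower bounds on symbols into lower bounds on operators. We call $m$ a multiplier.

For $\tau>0$ small and fixed, let $P_\tau=-h^2((1+i\tau F_0'')^{-1}\nabla)^2+V$, with symbol $p_\tau$. We use the following standard facts on complex scaling, see \cite{SZ1} and \cite[Sections 2.7 and 4.5]{DZ}. Let $U$ be real, bounded and supported in $\CB$. In the sector $-2\arctan\tau<\arg z<\pi/2$, the spectrum of $P_\tau+U$ is discrete and consists of the resonances of $P+U$. If moreover $\im z>0$, then
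\begin{equation}\label{cut}
\one_\CB(P_\tau+U-z)^{-1}\one_\CB=\one_\CB(P+U-z)^{-1}\one_\CB .
\end{equation}
Note also that, for $G=F_0''$ or $G=F''$ and $\tau$ small,
\begin{equation}\label{kin}
-\im\big((1+i\tau G)^{-1}\xi\big)^2\ge\tau G\xi\cdot\xi\ge0,\qquad\re\big((1+i\tau G)^{-1}\xi\big)^2=(1+\CO(\tau^2))\xi^2 .
\end{equation}

We first realize the resonances as zeros of a determinant. We write $B(z,r)$ for open discs.

\begin{lemma}\label{det}
There exist $\varepsilon,C>0$ such that the following holds for $h$ small. There is a holomorphic function $D_U(z)$ of $z\in B(1,\varepsilon)$ and $U\in L^\infty(\Omega;\C)$, $\|U\|_\infty<\varepsilon$, which vanishes exactly when $z\in\spe(P_\tau+U)$. With $d=\min(h,\dist(z,\spe(P_\tau+U)))$, it satisfies
\begin{equation}\label{db}
d^{Ch^{-2}}\le|D_U(z)|\le e^{Ch^{-2}}\qquad\text{and}\qquad\Big|\frac{D_U'(z)}{D_U(z)}\Big|\le\frac{Ch^{-2}}{d}.
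\end{equation}
If two such potentials $U$ and $\widetilde U=U+\gamma Z$, $\gamma>0$, are real and supported in $\CB$, then for $\im z>0$
\begin{equation}\label{var}
\frac1\gamma\Big(\frac{D_{\widetilde U}'}{D_{\widetilde U}}-\frac{D_U'}{D_U}\Big)(z)=\int_0^1\tr\big(Z(P+U+t\gamma Z-z)^{-2}\one_\CB\big)\,dt+f_0(z),
\end{equation}
where $f_0$ is holomorphic in $B(1,\varepsilon)$ and $|f_0|\le Ch^{-2}\|Z\|_\infty$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R^n;[0,1])$ equal $1$ for $|x|\le6$. Let $m_1$ be smooth with values in $[-1,1]$, equal to $1$ for $|x|\le5$ and to $-1$ for $|x|\ge6$. By \eqref{kin}, we have $\re((i+\epsilon m_1)(p_\tau-i\chi-1))\ge c\<\xi\>^2$ for $\epsilon>0$ small. From \eqref{ibp}, the Lax--Milgram lemma and elliptic regularity, there exists $\varepsilon_0>0$, small compared to $\tau$, such that
\[
R_0=(P_\tau+U-i\chi-z)^{-1}
\]
and its adjoint are $\CO(1)$ from $L^2$ to the semiclassical space $H_h^2$, for $|z-1|<\varepsilon_0$ and $\|U\|_\infty<\varepsilon_0$. After multiplication on either side by a bounded compactly supported function, $R_0$ therefore has Hilbert--Schmidt norm $\CO(h^{-1})$. We set $K=i\chi R_0$ and $D_U(z)=\det_2(1+K)$, see \cite[Chapter 9]{Si}. Since $P_\tau+U-z=(1+K)R_0^{-1}$, this function has the required zeros, and $|D_U|\le e^{Ch^{-2}}$.

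Let $\varepsilon=\varepsilon_0/32$, $z_0=1+4i\varepsilon$ and $R=(P_\tau+U-z)^{-1}$. The multiplier $i+\varepsilon$ shows that $R=\CO(1):L^2\to H_h^2$ at $z=z_0$ when $\|U\|_\infty<\varepsilon$. We have $(1+K)^{-1}=1+\widetilde K$ with $\widetilde K=-i\chi R$, and $\det_2(1+K)\det_2(1+\widetilde K)=\exp\tr(K\widetilde K)$. Hence $|D_U(z_0)|\ge e^{-Ch^{-2}}$. By Jensen's formula and the Borel--Carath\'eodory inequality, $D_U=e^{G}\prod_{j=1}^N(z-z_j)$ in $B(z_0,\varepsilon_0/4)$, where the $z_j$ are zeros of $D_U$ and $N$, $G$, $G'$ are $\CO(h^{-2})$. This gives \eqref{db}.

Finally, replace $U$ by $U+t\gamma Z$. Since $R=R_0-iR_0\chi R_0-R_0\chi R\chi R_0$,
\[
\partial_t\ln D_{U+t\gamma Z}=\tr(\widetilde K\partial_tK)=-\gamma\tr(ZR_0\chi R\chi R_0)=\gamma\tr\big(Z(R-R_0+iR_0\chi R_0)\one_\CB\big).
\]
We use \eqref{cut}, differentiate in $z$ and integrate in $t$. The terms containing only $R_0$ are products of two Hilbert--Schmidt operators holomorphic in $B(1,\varepsilon)$, and they give $f_0$.
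\end{proof}

We now introduce a finer distortion. Let $\ell=h^{1/9}$, $\mu=5.97$ and
\[
(\theta,\sigma)=(h^{0.23},h^{0.67})\ \text{ in Case (I)},\qquad(\theta,\sigma)=\Big(\tan\frac\pi{2\mu},h^{1/3}\Big)\ \text{ otherwise}.
\]
These values are chosen so that
\begin{equation}\label{par}
\theta\ell^{\mu-2}+h\ell^{-1}+h^{9/10}=o(\sigma),\quad\text{and in Case (I)}\quad\sigma=o(h^{2/3}),\quad h^{9/10}=o(\theta h^{2/3}).
\end{equation}
Let $\chi_0,\chi_1$ be compactly supported cut-off functions with values in $[0,1]$. We take $\chi_0=1$ near $\CK$, with $\chi_0=0$ near $y=\pm\pi$ in Case (I). We take $\chi_1=1$ near $x_0$, with support in $\{|s|<s_1,\ |y|<\frac1{10}\}$. Consider the vector fields
\[
X=\sigma X_0+X_1,\qquad X_0=\chi_0\,(s\partial_s+My\partial_y),\qquad X_1=\theta\chi_1\<y/\ell\>^{2-\mu}\,y\partial_y .
\]
They are tangent to $\partial\Omega$, and $|X|=\CO(\ell)$. For $t\in[0,1]$, let $\Psi_t(x)\in\C^n$ be the point whose complex coordinates are $(s,y)+itX(s,y)$, and set
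\[
\Phi_t(x)=\Psi_t(x)+i\tau\nabla\big((1-t)F_0+tF\big)(x).
\]
As $V$ is not analytic, we replace it by an entire function. Let $\CN\subset\CB$ be a fixed small compact neighborhood of $\supp V$ such that $F=0$ on $\CN\cap\overline\Omega$.

\begin{lemma}\label{app}
For $\tau$ small enough, there exists an entire function $V^\sharp$, depending on $h$, such that $\|V^\sharp\circ\Phi_0-V\|_\infty\le e^{-h^{-3}}$ and $V^\sharp\circ\Phi_t=\CO(h^\infty\<x\>^{-1})$ on $\Omega\setminus\CN$. Moreover, for $x\in\CN$, $\zeta\in\C^n$ with $|\zeta|\le h^{1/10}$ and all $N$,
\begin{equation}\label{tay}
V^\sharp(x+\zeta)=\sum_{|\beta|<N}\partial^\beta V(x)\frac{\zeta^\beta}{\beta!}+\CO(|\zeta|^N)+\CO(h^\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=h^{-4}$ and $V^\sharp=K*V$ with $K(\zeta)=(2\pi)^{-n}e^{-\Lambda\zeta^2/2}\int_{|\xi|\le\Lambda}e^{i\zeta\cdot\xi}d\xi$. Then $\widehat K$ is the convolution of $\one_{|\xi|\le\Lambda}$ with the Gaussian density of variance $\Lambda$. Thus $0\le\widehat K\le1$, $1-\widehat K\le Ce^{-c\Lambda}$ for $|\xi|\le\Lambda/2$, and $\widehat K\le Ce^{-c|\xi|}$ for $|\xi|\ge2\Lambda$. By \eqref{gev}, $V^\sharp-V$ and each of its derivatives are $\CO(\exp(-c\Lambda^{0.99}))$ on $\R^n$. Since $h^{1/10}|\xi|\le|\xi|^{0.99}/2$ for $|\xi|\le2\Lambda$, each derivative of $V^\sharp$ is uniformly bounded in $\{|\im\zeta|\le h^{1/10}\}$. This proves \eqref{tay}, and the first estimate on $\CN$, where $\Phi_0(x)=x$.

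For $x\in\Omega\setminus\CN$ and $x'\in\supp V$, the vector $\zeta=\Phi_t(x)-x'$ satisfies $|\re\zeta|\ge c\<x\>$ and $|\im\zeta|\le C\tau\<x\>$. For $\tau$ small, we get
\[
|K(\zeta)|\le\Lambda^n\exp\big(\Lambda(|\im\zeta|+|\im\zeta|^2/2-|\re\zeta|^2/2)\big)\le e^{-c'\Lambda\<x\>^2},
\]
which gives the remaining estimates.
\end{proof}

We define
\[
Q_t=-h^2(A_t\nabla)^2+V^\sharp\circ\Phi_t,\qquad A_t={}^t(d\Phi_t)^{-1}.
\]
We have $d\Phi_t=1+\CO(\tau)+o(1)$, except on $\supp\chi_1$ in Cases (II) and (III). There, $d\Phi_t$ is diagonal modulo $o(1)$, with entries $1+ib$, $b$ real and $|b|\le3\theta<0.81$. Hence $\re(A_t\xi)^2\ge c\xi^2$ everywhere, and $\nabla A_t=\CO(\ell^{-1})$. At infinity, $Q_t$ tends to $-(1+i\tau)^{-2}h^2\Delta$. Therefore $Q_t-z$ is Fredholm for $z\notin(1+i\tau)^{-2}[0,+\infty[$ and invertible for large negative $z$, and the spectrum of $Q_t$ is discrete outside this half-line.

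\begin{lemma}\label{iso}
The spectrum of $Q_t$ in $B(1,\varepsilon)$ does not depend on $t\in[0,1]$.
\end{lemma}

\begin{proof}
The complex vector field $L_t=((d\Phi_t)^{-1}\partial_t\Phi_t)\cdot\nabla$ has compact support. In Case (I), $\Phi_t$ only changes the coordinate $y$ on $\partial\Omega$, so that $L_t$ is a multiple of $\partial_y$ there. For any polynomial $f$, we have $\partial_t(f\circ\Phi_t)=L_t(f\circ\Phi_t)$ and $Q_t(f\circ\Phi_t)=((-h^2\Delta+V^\sharp)f)\circ\Phi_t$. The functions $f\circ\Phi_t$ have arbitrary jets at a given point. Differentiating the second identity in $t$, we thus get $\partial_tQ_t=[L_t,Q_t]$.

Let $\Pi_t$ be the Riesz projection of $Q_t$ associated with a small circle which avoids $\spe(Q_{t_0})$, for $t$ near $t_0$. Its range consists of functions of $\CD$ which are smooth up to the boundary, and $L_t$ maps them into $\CD$. For $k\ge1$, it follows that
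\[
\partial_t\tr(Q_t^k\Pi_t)=k\tr\big(Q_t^{k-1}\Pi_t(\partial_tQ_t)\Pi_t\big)=k\tr\big(Q_t^{k-1}[\Pi_tL_t\Pi_t,Q_t\Pi_t]\big)=0 .
\]
The eigenvalues inside the circle are therefore constant near $t_0$, and the lemma follows by connectedness.
\end{proof}

The main estimate of this section concerns $Q_1$.

\begin{lemma}\label{inj}
Let $\tau$ and then $h$ be small enough. The operator $Q_1$ has no eigenvalue at distance less than $h^2$ from \eqref{box}.
\end{lemma}

\begin{proof}
Let $z$ be at distance less than $h^2$ from \eqref{box}, so that $|z-1|\le2h^{9/10}$. Let $q$ be the symbol of $Q_1$ and $\varrho=\min(1,|x-x_0|^3)$. We claim that each point $x_1\in\overline\Omega\cup\{\infty\}$ has a neighborhood, independent of $h$, and a uniformly bounded multiplier $m$ such that
\begin{equation}\label{loc}
\re\<m(Q_1-z)u,u\>\ge c\sigma N(u),\qquad N(u)=\|h\nabla u\|^2+\|\varrho u\|^2,
\end{equation}
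for all $u\in\CD$ supported in this neighborhood.

This implies the lemma. Indeed, take a finite partition of unity $\sum\phi_j^2=1$ subordinate to these neighborhoods, each $\phi_j$ being constant near $x_0$ and near infinity. If $(Q_1-z)u=0$, then $(Q_1-z)\phi_ju=[Q_1,\phi_j]u$ is $\CO(h)(|u|+|h\nabla u|)$ and vanishes near $x_0$. Since $N(u)\le\sum N(\phi_ju)$, we get $c\sigma N(u)\le ChN(u)$, and thus $u=0$.

We prove \eqref{loc} in five steps. In the first four, \eqref{par} allows us to replace $z$ by $1$ and to neglect the remainder of \eqref{ibp}.

{\sl 1) $V(x_1)>1$.} Near $x_1$ we have $\re q-1\ge c\<\xi\>^2$, and we take $m=1$.

{\sl 2) $x_1\in\CK\setminus\{x_0\}$ and $V(x_1)\le1$.} Either $y\ne0$ at $x_1$, or $x_1\notin\supp\chi_1$. In both cases, $X_1=\CO(\theta\ell^{\mu-2})=o(\sigma)$ in $C^1$ near $x_1$. Hence $\Phi_1=x+i\tau\nabla F+i\sigma X_0+o(\sigma)$ in $C^1$. A first order expansion in $\sigma$, together with \eqref{kin} and Lemma \ref{app}, gives
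\[
-\im q\ge\sigma\big(k-(C\tau+o(1))\<\xi\>^2\big),\qquad|\re q-p|\le(C\tau+o(1))\<\xi\>^2 .
\]
With $m=i+\sigma m_0$, Lemma \ref{esc} yields $\re(m(q-1))\ge c\sigma\<\xi\>^2$ for $\tau$ small. The terms $C\tau$ are absent in the interior of $\CN$, and the rest of $\CK$ is compact. Thus the same $\tau$ works for all $x_1$.

{\sl 3) $x_1\in\Omega\setminus\CK$ or $x_1=\infty$.} Here $V=0$, $F''\ge c$ and $X=o(1)$ in $C^1$. By \eqref{kin}, $m=i-\epsilon$ gives $\re(m(q-1))\ge c\<\xi\>^2$ for $\epsilon>0$ small.

{\sl 4) $x_1\in\partial\Omega\setminus\CK$.} This occurs only in Case (I). Modulo $\CO(h^\infty)$, \eqref{hess} and \eqref{kin} give $-\im q\ge c(\xi_s^2+s\xi^2)-C\sigma\xi^2$ and $\xi^2/2\le\re q\le2\xi^2$. With $m=i-cs/2+(2C+2)\sigma$, we obtain
\[
\re(m(q-1))\ge\frac c2(\xi_s^2+s)+\sigma\xi^2-(2C+3)\sigma .
\]
By the definition of $e_h$, the first term contributes at least $c'h^{2/3}\|u\|^2$ to \eqref{ibp}. Since $\sigma=o(h^{2/3})$, \eqref{loc} follows.

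{\sl 5) $x_1=x_0$.} Near this point, $\Phi_1$ is given by $\tilde s=(1+i\sigma)s$ and $\tilde y=(1+ia(y))y$, with
\[
a=M\sigma+\theta\<y/\ell\>^{2-\mu}.
\]
The function $b=(ya)'$ satisfies $-(\mu-3)a\le b\le a$. Since $V$ is analytic near $x_0$, \eqref{tay} gives $q-1=T_1+T_2+T_3+T_4+\CO(h^\infty)$, where
\[
T_1=\frac{g(\tilde s)\xi_s^2}{(1+i\sigma)^2},\qquad T_2=\frac{g(\tilde s)\xi_y^2}{(1+ib)^2},\qquad T_3=v_0(\tilde s)(1-\tilde y^6),\qquad T_4=-\tilde y^6 .
\]
We take $m=ie^{-i\mu\alpha}$ with $\alpha=\arctan a$. Then $\re(mT_j)=|T_j|\sin\vartheta_j$ with
\begin{align*}
\vartheta_1&=\mu\alpha+2\arctan\sigma+\CO(\sigma|s|),&\vartheta_2&=\mu\alpha+2\arctan b+\CO(\sigma|s|),\\
\vartheta_3&=\mu\alpha-(\deg v_0)\arctan\sigma+\CO(\alpha y^6),&\vartheta_4&=(6-\mu)\alpha .
\end{align*}
We have $\arctan\sigma\le\alpha$ and, by concavity, $-(\mu-3)\alpha\le\arctan b\le\alpha$. Since $\mu-2(\mu-3)=6-\mu=0.03$, all the $\vartheta_j$ lie in $[\alpha/100,8\alpha]\subset\,]0,3\pi/4]$ on a small neighborhood of $x_0$. Hence
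\[
\re(m(q-1))\ge c_1a\,(\xi^2+v_0+y^6)-\CO(h^\infty),
\]
with an absolute constant $c_1>0$. Moreover $|\nabla m|+|\nabla A_1|\le Ca/\ell$, so that the remainder in \eqref{ibp} is at most $\int a(\frac{c_1}2|h\nabla u|^2+Ch^{16/9}|u|^2)dx$. As $a$ does not depend on $s$, we can also use the definition of $e_h$ for each fixed $y$. This gives, with an absolute constant $c_2>0$,
\[
\re\<m(Q_1-z)u,u\>\ge c_2\int a\big(|h\nabla u|^2+(v_0+y^6)|u|^2\big)dx+\int\Theta|u|^2dx,
\]
where
\[
\Theta=c_2a\,(y^6+e_h-Ch^{16/9})+(1-\re z)\sin(\mu\alpha)+\im z\,\cos(\mu\alpha).
\]
Since $a\ge\sigma$ and $v_0+y^6\ge c\varrho^2$, it remains to check that $\Theta\ge0$.

In Case (I), $a(y^6+e_h)\ge c\theta\ell^6\<y/\ell\>^{8-\mu}\ge c\theta h^{2/3}$, which dominates $|z-1|$ by \eqref{par}. In the other cases, $ay^6\ge ch^{2/3}$ dominates $|z-1|$ for $|y|\ge\ell$. For $|y|\le\ell$, we have $a\ge\theta/4$ and $\sin(\mu\alpha)\ge c$. We also have $|\cos(\mu\alpha)|\le C(\sigma+y^2\ell^{-2})$, because $\mu\arctan\theta=\pi/2$. By Young's inequality,
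\[
|\im z\,\cos(\mu\alpha)|\le c_2ay^6+C(h^{9/10}\ell^{-2})^{3/2}+C\sigma h^{9/10}=c_2ay^6+\CO(h^{61/60}).
\]
Therefore $\Theta\ge c_2\theta e_h/4+(1-\re z)\sin(\mu\alpha)-\CO(h^{61/60})$. In Case (II), this is positive once $\omega$ is fixed with $c_2\theta\omega/4\ge C_0+1$. In Case (III), it is positive because $1-\re z\ge h|\ln h|^{-1}-h^2$.
\end{proof}

\begin{proof}[Proof of point $i)$ of Theorems \ref{t1} and \ref{t2}]
By Lemma \ref{app}, $Q_0=P_\tau+U^\sharp$ with $\|U^\sharp\|_\infty\le e^{-h^{-3}}$. Let $z$ belong to \eqref{box}. Lemmas \ref{iso} and \ref{inj} show that $\dist(z,\spe(Q_0))\ge h^2$, and \eqref{db} gives $|D_{U^\sharp}(z)|\ge e^{-Ch^{-2}|\ln h|}$. If $\|U\|_\infty\le e^{-h^{-3}}$, the Cauchy inequality in the variable $U$ gives $|D_U(z)-D_{U^\sharp}(z)|\le Ce^{Ch^{-2}-h^{-3}}$. Thus $D_U(z)\ne0$ for $h$ small, in particular for $U=0$.
\end{proof}

\section{Proof of the spectral instability}\label{s4}

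We fix $j_0$ in \eqref{W} such that $\|W\|_\infty\le\varepsilon/2$ for all $\eta$. Let $\CU_h$ be the convex set of real potentials $U$ supported in $\CB$, with $\|U\|_\infty<\varepsilon$ and $|U|\le h^2$ on $\{|y|\le h^{1/10}\}$. We will show that very few $U\in\CU_h$ leave a small disc around $E\in I_h$ free of resonances. The reason is that the Green function near the turning point varies on an energy scale $\nu\ll h$.

We begin by locating this turning point. Fix $s_0>0$ such that $v=1+v_0$ on $[-s_0,s_0]$. Let $J=\,]0,s_0[$ in Case (I) and $J=\,]-s_0,s_0[$ in Case (II). For $E\in I_h$ and $0\le y_1^6\le3h^{2/3}$, consider the Dirichlet realization on $J$ of
\[
T=-h^2\partial_s^2+g^{-1}\big((1-y_1^6)v_0(s)+1-E-y_1^6\big).
\]
In Case (III), $T$ is the number $1-E-y_1^6$. The change of variable $s=d_sS$ and the min-max principle show that the lowest eigenvalue of $T$ is $e_h(1+o(1))+1-E-y_1^6$, uniformly in $E$ and $y_1$. We can thus choose $y_1>0$ such that this eigenvalue is $0$, and then $h|\ln h|^{-1}\le y_1^6\le3h^{2/3}$. With this choice, $T\ge0$ and
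\begin{equation}\label{T}
T=h^2d_s^{-2}\big(-\partial_S^2+V_h(S)\big),\qquad V_h\ge cv_0-C,\qquad V_h\to v_0-e_1\ \text{ locally uniformly}.
\end{equation}
By compactness, the positive normalized ground state $\varphi_h(S)$ of $T$ tends to $\varphi$ in $L^2$. We set
\[
\nu=(6hy_1^5)^{2/3},\qquad d_y=h\nu^{-1/2},\qquad y=y_1+d_yY .
\]
Then $6y_1^5d_y=\nu$, and one checks that
\begin{equation}\label{nu}
h^{5/4}\le\nu\le Ch^{28/27},\qquad h=o(d_y),\qquad d_y=o(y_1).
\end{equation}

The limit operator in the variable $Y$ will be the Stark Hamiltonian $H=-\partial_Y^2-Y$. It is essentially self-adjoint on $C_0^\infty(\R)$, and the kernel of $e^{-itH}$ on the diagonal is $(4\pi it)^{-1/2}e^{itY-it^3/12}$ (see Avron and Herbst \cite{AH}). For $\im\lambda>0$, the kernel of $(H-\lambda)^{-2}$ on the diagonal is therefore $\CG(\lambda+Y)$, with
\begin{equation}\label{G}
\CG(\lambda)=-(4\pi i)^{-1/2}\int_0^{+\infty}t^{1/2}e^{it\lambda-it^3/12}\,dt .
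\end{equation}

\begin{lemma}\label{stark}
As $h\to0$, the kernel of the squared resolvent satisfies
\[
d_sd_y\nu^2\,(P+U-E-\nu\lambda)^{-2}(x,x)=\varphi(S)^2\CG(\lambda+Y)+o(1).
\]
This is uniform for $E\in I_h$, $U\in\CU_h$, $\lambda$ in a compact subset of $\{\im\lambda>0\}$, and $(S,Y)$ in a compact set, contained in $\{S>0\}$ in Case {\rm(I)}.
\end{lemma}

\begin{proof}
It is enough to argue along a sequence $h\to0$ on which $\lambda$ and $(S,Y)$ converge. We use the measure $dx/(d_sd_y)=g^{-1}dS\,dY$ and set $R_h=\nu(P+U-E-\nu\lambda)^{-1}$, so that $\|R_h\|\le1/\im\lambda$. Let $f_h$ be bounded in $L^2$ and $u_h=R_hf_h$. We claim that $u_h$ is locally uniformly bounded in the variables $(S,Y)$. We also claim that, if $f_h\to f$ weakly in $L^2_{\rm loc}$ in these variables, then
\begin{equation}\label{conv}
u_h\longrightarrow\varphi\otimes(H-\lambda)^{-1}\int f(S,\cdot)\varphi(S)\,dS\quad\text{locally uniformly}.
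\end{equation}

Let $L=-\partial_Y^2+T/\nu$. For $s\in J$ and $Y$ bounded, \eqref{nu} gives $y^6-y_1^6=\nu(Y+o(1))$ and $U=o(\nu)$. The equation for $u_h$ then reads
\begin{equation}\label{eq}
Lu_h=g^{-1}\big(f_h+(v(s)Y+\lambda+o(1))u_h\big).
\end{equation}
Let $\phi=\phi_1(s)\phi_2(Y)$ be real, with $\phi_1\in C_0^\infty(]-s_0,s_0[)$ equal to $1$ near $0$ and $\phi_2\in C_0^\infty(\R)$. In $L^2(dS\,dY)$, we have
\[
\<L\phi u_h,\phi u_h\>=\re\<Lu_h,\phi^2u_h\>+\|(\partial_Y\phi)u_h\|^2+h^2\nu^{-1}\|(\partial_s\phi)u_h\|^2=\CO(1).
\]
Since $T\ge0$ and the potential of $T$ is larger than $-Ch^{2/3}$, this implies $\|\partial_Y(\phi u_h)\|=\CO(1)$ and $\|h\partial_s(\phi u_h)\|=\CO(h^{1/3})$. Applying these bounds with a larger cut-off, we get $\|[L,\phi]u_h\|=\CO(1+h^{4/3}/\nu)=\CO(1)$. Hence $\|L\phi u_h\|=\CO(1)$. The two terms of $L$ are non-negative and commute, so that
\[
\|\partial_Y^2(\phi u_h)\|=\CO(1),\qquad\|(-\partial_S^2+V_h)\phi u_h\|=\CO(\nu d_s^2h^{-2})=o(1).
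\]
Thus $u_h$ is bounded in $H^2_{\rm loc}$. As $n\le2$, it is relatively compact for the locally uniform convergence, which proves the first claim. Any limit point belongs to $L^2$ and is annihilated by $-\partial_S^2+v_0-e_1$. It is therefore of the form $\varphi\otimes u$ with $u\in L^2(\R)$. We now test \eqref{eq} against $\phi_1\varphi_h\otimes\phi_2$. Since $T(\phi_1\varphi_h)=[T,\phi_1]\varphi_h=\CO(h^{4/3})=o(\nu)$, the limit is $(-\partial_Y^2-Y-\lambda)u=\int f\varphi\,dS$ in the sense of distributions. By essential self-adjointness, this determines $u$, and \eqref{conv} follows.

Let $x_h$ be points whose coordinates tend to $(S_0,Y_0)$, and let $G_h=R_h(x_h,\cdot)$. By duality, the two claims show that $G_h$ is bounded in $L^2$ and converges weakly in $L^2_{\rm loc}$ to $\varphi(S_0)\,\varphi\otimes(H-\lambda)^{-1}(Y_0,\cdot)$. The kernel of $R_h$ is symmetric, so that $R_h^2(x_h,x_h)=(R_hG_h)(x_h)$. By \eqref{conv} with $f_h=G_h$, this tends to $\varphi(S_0)^2\CG(\lambda+Y_0)$. Going back to the measure $dx$ gives the lemma.
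\end{proof}

Let $\rho=h^{1+1/60}$, and let $j$ be such that $2^{-j-1}\le h\le2^{-j}$. For $E\in I_h$ and $k=1,\dots,4$, choose $m_k\in\Z^n$ such that $2^{-j}m_k$ is as close as possible to the point $(S,Y)=(1,k)$, and set $\psi_k(x)=\psi(2^jx-m_k)$. On $\supp\psi_k$, we have $(S,Y)=(1,k)+o(1)$. For $h$ small, the $m_k$ are four distinct elements of $\Gamma_j$. The next lemma says that two potentials which differ in these four directions cannot both be free of resonances.

\begin{lemma}\label{sep}
Let $h$ be small enough, $E\in I_h$ and $U,\widetilde U\in\CU_h$. Assume that
\[
\widetilde U-U=\gamma Z,\qquad Z=\sum_{k=1}^4a_k\psi_k+r,
\]
where $a$ is a unit vector of $\R^4$, $\|r\|_\infty\le h^5$ and $\gamma\ge\exp(-16h^{-1/60})$. Then $P+U$ or $P+\widetilde U$ has a resonance in $B(E,\rho/2)$.
\end{lemma}

\begin{proof}
Assume that this fails along a sequence $h\to0$, on which we may suppose that $a$ converges. For $\im z>0$, let
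\[
f(z)=\int_0^1\tr\big(Z(P+U+t\gamma Z-z)^{-2}\one_\CB\big)\,dt .
\]
For $z$ near $1$ with $\im z>0$, the Hilbert--Schmidt norm of $\one_\CB(P+U+t\gamma Z-z)^{-1}$ is $\CO(h^{-1}/\im z)$. Since $\|Z\|_\infty=\CO(1)$, \eqref{nu} gives $|f|\le h^{-5}$ for $\im z\ge\nu$. By \eqref{var} and our assumption, $f$ extends holomorphically to $B(E,\rho/2)$. By \eqref{db}, $|f|\le\exp(17h^{-1/60})$ on $B(E,\rho/3)$.

Consider the lower half of the disc of center $z_1=E+i\nu$ and radius $\rho/4$. The harmonic measure of its circular side, seen from $z$, is at most $C|z-z_1|/\rho$. Since $\ln|f|$ is subharmonic,
\[
|f(z)|\le h^{-5}\exp\big(Ch^{-1/60}|z-z_1|/\rho\big).
\]
In particular, $|f|\le Ch^{-5}$ on $B(z_1,h^{31/30})$. Now set
\[
f_h(\lambda)=2^{jn}d_sd_y\nu^2f(E+\nu\lambda).
\]
The prefactor is less than $1$ and $\frac{28}{27}-\frac{31}{30}=\frac1{270}$. Hence $f_h$ is holomorphic and $\CO(h^{-5})$ for $|\lambda|<ch^{-1/270}$. By the Cauchy inequalities, its derivative of any fixed order $N>1350$ tends to $0$ locally uniformly.

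We now compute the limit of $f_h$ for $\im\lambda>0$. The contribution of $r$ is $\CO(2^{jn}h^3)=o(1)$ by the Hilbert--Schmidt bound. The contribution of $\psi_k$ is given by the integral of $\psi_k$ against the kernel on the diagonal, and $\int\psi_k\,dx=2^{-jn}$. Lemma \ref{stark} thus gives, locally uniformly,
\[
f_h(\lambda)\longrightarrow\varphi(1)^2\sum_{k=1}^4a_k\CG(\lambda+k).
\]
This limit must then be a polynomial. By \eqref{G}, it tends to $0$ as $\lambda\to+i\infty$, so it vanishes identically. The injectivity of the Laplace transform gives $\sum a_ke^{ikt}=0$ for all $t>0$, which contradicts $|a|=1$.
\end{proof}

Point $ii)$ involves three parameters, $h$, $\kappa$ and $E$, whereas Lemma \ref{sep} provides four directions. A counting argument then finishes the proof.

\begin{proof}[Proof of point $ii)$ of Theorems \ref{t1} and \ref{t2}]
We write $P(h)$ and $W_\eta$ to display the parameters. Let $j$ be large and $\beta=\beta_j$. Consider the compact set of triples $(h,\kappa,E)$ with
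\[
2^{-j-1}\le h\le2^{-j},\qquad\exp(-h^{-1/60})\le|\kappa|\le1,\qquad E\in I_h .
\]
On this set, $|\kappa|\ge\beta^2$, $\beta\ge\exp(-h^{-1/60})$ and $\beta=\CO(h^\infty)$. We write it as the union of $\CO(\beta^{-51})$ compact cells of diameter at most $\beta^{17}$.

Fix a cell and a point $(h,\kappa,E)$ in it. This point determines $\rho$ and $m_1,\dots,m_4$. For any $(h',\kappa',E')$ in the cell, put $t=(h/h')^2$. Then
\[
t\big(P(h')+\kappa'W_\eta\big)=P(h)+U,\qquad U=(t-1)V+t\kappa'W_\eta=\kappa W_\eta+\CO(\beta^{17}/h).
\]
By \eqref{flat}, $U\in\CU_h$. If $ii)$ fails at $(h',\kappa',E')$, then $P(h)+U$ has no resonance in $B(tE',t(h')^{1+1/60})$, a disc which contains $B(E,\rho/2)$. Let $\mathcal A$ be the set of $\eta$ such that, for some point of the cell, $P(h)+U$ has no resonance in $B(E,\rho/2)$. By Hurwitz's theorem applied to $D_U$ and the compactness of the cell, $\mathcal A$ is closed in the product topology, hence measurable.

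Suppose that $\eta,\widetilde\eta\in\mathcal A$ differ only in the four coordinates $(j,m_k)$, and that $|\eta-\widetilde\eta|\ge\beta^{13}$. The corresponding potentials $U,\widetilde U$ satisfy the assumptions of Lemma \ref{sep} with
\[
\gamma=|\kappa|\,\beta\,|\eta-\widetilde\eta|\ge\beta^{16}\qquad\text{and}\qquad\|r\|_\infty=\CO(\beta/h),
\]
which is a contradiction. Thus, when all the other coordinates are fixed, the section of $\mathcal A$ in $[0,1]^4$ has diameter at most $\beta^{13}$. By Fubini's theorem, $\mathcal A$ has probability $\CO(\beta^{52})$.

Summing over the cells, we see that $ii)$ holds for all $h\in[2^{-j-1},2^{-j}]$ outside an event of probability $\CO(\beta_j)$. Since $\sum\beta_j<+\infty$, the Borel--Cantelli lemma shows that, for almost every $\eta$, point $ii)$ holds for all $h$ small enough.
\end{proof}

\end{document}
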